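\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\X}{\mathbb X}\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}\newcommand{\cK}{\mathcal K}\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}\newcommand{\q}{\mathfrak q}\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pol}{Pol}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\re}{Re}

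\title{Combinatorics of all the Newton strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give closed formulas for the Frobenius--Hecke traces on every Newton stratum of Kottwitz's simple Shimura varieties, for all signatures, at split and at inert primes. The local factors are determinants and Pfaffians of sums over lattice paths, and the stratum is read off from the concave hulls of the paths.
\end{abstract}

\maketitle

\section*{Introduction}

Kottwitz varieties are the compact Shimura varieties attached in \cite{Ko2} to a division algebra with an involution of the second kind. Let $F$ be the center of this algebra and let $p$ be a prime of good reduction. In \cite{K1,K2} Kret described the $\ell$-adic cohomology of the basic stratum modulo $p$ by automorphic forms. The main theorem of \cite{K2} assumes that $p$ splits in an imaginary quadratic field $\cK\subset F$. Its local factors are compact traces. When $p$ splits completely in $F$, Kret evaluates them as sums over non-crossing Dyck paths. He also remarks that the other strata should be accessible, with a complicated answer.

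Liu has since treated two further cases, both with $F=\cK$. At split primes he computes the strata whose isocrystal has two simple summands of different slopes \cite{L2}. At inert primes he reduces the basic stratum to twisted traces on products of Steinberg representations, with integer coefficients that are not given in closed form \cite{L1}. Kelkar \cite{Ke} stabilizes the geometric side of the trace formula of an arbitrary Newton stratum. In the split case, the contribution of a stratum is known to be an alternating sum over parabolic subgroups, by work of Shin \cite{Sh} and Bertoloni Meli \cite{BM}.

In this article we compute all the Newton strata at once, for all signatures and however $p$ decomposes in $F$ (Theorem~\ref{main}). Let $W(a,b)$ be the weighted sum of all lattice paths from column $a$ to column $b$, with a variable $y_\lambda$ marking each unit interval on which the concave hull of the path has slope $\lambda$. The contribution of a product of Speh representations to the stratum with Newton polygon $\nu$ is the coefficient of $y_{\nu_1}\cdots y_{\nu_n}$ in a product of minors of $W$. At an inert place a Pfaffian built from $W$ appears as well.

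As an application we obtain, for the basic stratum at split primes, a formula without cancellation and an exact criterion for a representation to contribute (Theorem~\ref{nests}). Besides Kret's divisibility condition, the criterion contains a new inequality involving the signatures.

Like \cite{K2}, we compute the alternating sum of the cohomology groups and not the individual groups. At inert primes we use base change to $\cK$. We therefore work there over extensions of $\F_{p^2}$, and with Hecke operators that come from base change.

The proof factors the spherical trace into one factor for each slope. This is a Harder--Narasimhan recursion in the style of Reineke \cite{Re}. For paths it is the decomposition along the concave majorant, familiar from random walks \cite{Sp}. The use of Tadi\'c's determinant and of the Lindstr\"om--Gessel--Viennot lemma is due to Kret. Nested paths like ours also occur in \cite{BH}. In the twisted case we separate the Speh factors and bring them back with Jacquet functors, a device of M{\oe}glin and Waldspurger \cite{MW}.

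\setcounter{tocdepth}{1}
\tableofcontents

\section{Notations}

Let $L$ be a $p$-adic field with prime element $\varpi$ and residue field of cardinality $q$. Put $G_n=\GL_n(L)$, give $\GL_n(\mathcal O_L)$ volume $1$, and let $P_0$ be the upper triangular Borel subgroup. Representations are smooth and of finite length. Parabolic induction $\times$ and the Jacquet functors $r_P$ are normalized. A representation is \emph{semistable} if all its irreducible constituents have Iwahori-fixed vectors. The ring of Zelevinsky of semistable representations is denoted $\cR$.

Put $\X=\C/\frac{2\pi i}{\log q}\Z$. We identify $x\in\X$ with the character $|\cdot|^x$, and we write $\eta=\pi i/\log q$ for the element of order two. A \emph{line} is a coset of $\Z$ in $\X$. We write $\sgn x\in\{-1,0,1\}$ for the sign of $\re x$.

If $b-a$ is a positive integer, $Z(a,b)$ is the character of $G_{b-a}$ with Jacquet module $(a+\frac12,a+\frac32,\dots,b-\frac12)$. We put $Z(a,a)=1$, and $Z(a,b)=0$ in all other cases. Let $\m$ be a multiset of such segments $(a,b)$. By \cite[Thm.~7.1]{Ze}, the product of the $Z(a,b)$ contains an irreducible representation $Z(\m)$ exactly once. Its other constituents are of the form $Z(\m')$, where $\m'$ arises from $\m$ by repeatedly replacing two linked segments by their union and their intersection.

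A \emph{block} is a pair $(I,t)$ with $I=\{a_0,a_0+1,\dots,a_0+h-1\}\subset\X$ and $t\ge1$. We put $\Speh(I,t)=Z(\{(a,a+t)\}_{a\in I})$. This is an unramified twist of the representation $\Speh(h,t)$ of \cite{K2}. Tadi\'c's formula \cite{T2}, after applying the Zelevinsky involution, reads
\begin{equation}\label{tadic}
\Speh(I,t)=\det\bigl(Z(a,b)\bigr)_{a\in I,\ b\in I+t}\in\cR .
\end{equation}
By \cite{T1}, an irreducible unitary semistable representation is a product of representations $\Speh(I,t)$ for a unique multiset of blocks, and any product of unitary Speh representations is irreducible.

A \emph{word} is a finite sequence $\bx$ in $\X$. For a representation $\pi$ of $G_n$, let $m_\pi(\bx)$ be the multiplicity of the character $\bx$ in $r_{P_0}\pi$. It is zero if $\pi$ is irreducible and not semistable. The formal sums $u=\sum u(\bx)\bx$, with coefficients in a commutative $\C$-algebra, form an algebra under concatenation. We write $E_x$ for the word with the single letter $x$, and we put
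\[
\langle\pi,u\rangle=\sum_\bx m_\pi(\bx)u(\bx),\qquad u[a,b]=\langle Z(a,b),u\rangle .
\]
The map $u\mapsto(u[a,b])_{a,b}$ is a homomorphism to a matrix algebra.

We call $u$ \emph{group-like} if $u(\emptyset)=1$ and $u(\bx)u(\bx')$ is the sum of $u$ over the shuffles of $\bx$ and $\bx'$. Equivalently, $u$ is sent to $u\otimes u$ by the coproduct for which the $E_x$ are primitive. These elements form a group which contains the $\exp(cE_x)$. For group-like $u$ the map $\langle\,\cdot\,,u\rangle$ is a ring homomorphism on $\cR$, by the geometric lemma. A linear form on the words of length $n$ is determined by its values on the products $\exp(c_1E_{x_1})\cdots\exp(c_nE_{x_n})$, as one sees from the coefficient of $c_1\cdots c_n$.

Fix an integer $\beta\ge1$ and a Laurent polynomial $g(X)=\sum\gamma_eX^e$, and put $g_x=g(q^{-\beta x})$. Let $f_g$ be the spherical function on $G_n$ with Satake transform $\prod_i g(X_i^\beta)$. Its trace on the principal series of $(x_1,\dots,x_n)$ is $\prod g_{x_i}$, and its constant terms are $f_g\otimes\dots\otimes f_g$. If $g=\prod_{j=1}^r(1+z_jX)$ and $\sigma=(s_1,\dots,s_r)$, then the composite Kottwitz function of \cite{K2} is
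\[
f_{n\beta\sigma}=q^{\beta\sum s_j(n-s_j)/2}\,[z^\sigma]f_g ,
\]
where $[z^\sigma]$ denotes the coefficient of $z_1^{s_1}\cdots z_r^{s_r}$.

A \emph{polygon} is a sequence $\nu=(\nu_1\ge\dots\ge\nu_n)$ of rational numbers, called its slopes. We put $y^\nu=\prod y_{\nu_i}$, where the $y_\lambda$ ($\lambda\in\Q$) are variables. Let $\chi_\nu$ be the characteristic function of the elements of $G_n$ whose eigenvalues have valuations $\beta\nu_1,\dots,\beta\nu_n$. For a constant polygon $(\lambda,\dots,\lambda)$ we write $\chi_\lambda$.

\section{Computation of truncated traces}

In this section we compute $\Tr(\chi_\nu f_g,\pi)$ for all polygons $\nu$.

\subsection{Paths and their polygons}
A \emph{path} from $a$ to $b$ is a sequence of integers $(e_1,\dots,e_{b-a})$. We draw it as a broken line whose $i$-th step rises by $e_i$. This step carries the letter $x=a+i-\frac12$ and has weight $\gamma_{e_i}q^{-\beta e_ix}$. The weight of the path is the product of the weights of its steps. The \emph{polygon} of the path lists the slopes, on the successive unit intervals, of the smallest concave function above it. Put
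\[
W(a,b)=\sum_{\text{paths from $a$ to $b$}}\text{weight}\cdot y^{\text{polygon}} .
\]
Thus $W(a,a)=1$, and $W(a,b)=0$ unless $b-a\in\Z_{\ge0}$.

A \emph{Dyck path of slope $\lambda$} is a path with polygon $(\lambda,\dots,\lambda)$. In other words, its chord has slope $\lambda$ and it stays weakly below that chord. Let $D_\lambda(a,b)$ be the total weight of these paths. Cutting a path at the corners of its concave hull writes it, in a unique way, as a concatenation of Dyck paths of strictly decreasing slopes. So we have the identity of matrices
\begin{equation}\label{hull}
W=\prod_\lambda\bigl(y_\lambda^{b-a}D_\lambda(a,b)\bigr)_{a,b}.
\end{equation}
All products over $\lambda$ are taken in decreasing order.

\subsection{Factorization of the spherical trace}
Choose a total order on $\X$ refining the order by real parts, and put
\[
S=\prod_{x\in\X}\exp(g_xE_x),
\]
the product being in increasing order. This element is group-like.

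\begin{lemma}\label{sph}
Let $\bx$ be a word with non-decreasing real parts in which the letter $x$ occurs $d_x$ times, and let $\pi$ be irreducible. Then $m_\pi(\bx)=\prod d_x!$ if $\pi$ is the unramified constituent of the principal series of $\bx$, and $m_\pi(\bx)=0$ otherwise. Consequently $\Tr(f_g,\pi)=\langle\pi,S\rangle$.
\end{lemma}
\begin{proof}
If $m_\pi(\bx)\ne0$, then $\pi$ embeds in the principal series of $\bx$ by Frobenius reciprocity. By the Langlands classification this principal series has a unique irreducible subrepresentation, which is its unramified constituent. That constituent occurs once, and $\bx$ occurs $\prod d_x!$ times in the Jacquet module of the principal series. The last assertion follows because $S(\bx)=\prod g_x^{d_x}/d_x!$ for increasing words $\bx$ (repetitions allowed), and $S(\bx)=0$ for all other words.
\end{proof}

We now treat the finitely many $\gamma_e$ as variables, and give $\gamma_e$ the \emph{height} $e$. A term of length $n\ge1$ and height $d$ has \emph{slope} $d/n$. Only finitely many slopes occur in each length.

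\begin{lemma}\label{factor}
There is a unique factorization $S=\prod_\lambda S_\lambda$ in which all terms of $S_\lambda-1$ have slope $\lambda$. Each $S_\lambda$ is group-like, and $S_\lambda[a,b]=D_\lambda(a,b)$.
\end{lemma}
\begin{proof}
Write $S_{\lambda,n}$ for the part of $S_\lambda$ of length $n$. In length $n$ and height $d$, the required identity says that the component of $S$ equals
\begin{equation}\label{rec}
S_{d/n,\,n}+\sum_{k\ge2}\ \sum S_{\lambda_1,n_1}\cdots S_{\lambda_k,n_k},
\end{equation}
where $\lambda_1>\dots>\lambda_k$, $n_j\geq 1$, $\sum n_j=n$ and $\sum\lambda_jn_j=d$. This gives existence and uniqueness by induction on $n$. The argument works in any algebra graded by length and height.

Apply uniqueness to $S\otimes S$. The coproducts of the $S_\lambda$ give one factorization of it, and the $S_\lambda\otimes S_\lambda$ give another. Hence $S_\lambda$ is group-like. Next apply uniqueness to matrices. The entry $S[a,b]=g_{a+1/2}\cdots g_{b-1/2}$ is the total weight of all paths from $a$ to $b$. So \eqref{hull}, at $y=1$, shows that $S_\lambda[a,b]=D_\lambda(a,b)$.
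\end{proof}

Put $S_\lambda(y)=\sum_ny_\lambda^nS_{\lambda,n}$ and $S(y)=\prod_\lambda S_\lambda(y)$. These elements are group-like, and $S(y)[a,b]=W(a,b)$ by \eqref{hull}. From now on the $\gamma_e$ may be specialized.

\begin{theorem}\label{det}
For every representation $\pi$ of $G_n$ we have $\sum_\nu\Tr(\chi_\nu f_g,\pi)\,y^\nu=\langle\pi,S(y)\rangle$. This vanishes if $\pi$ is irreducible and not semistable. If $\pi=\prod_i\Speh(I_i,t_i)$, then
\begin{equation}\label{detformula}
\sum_\nu\Tr(\chi_\nu f_g,\pi)\,y^\nu=\prod_i\det\bigl(W(a,b)\bigr)_{a\in I_i,\ b\in I_i+t_i}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\nu$ have the distinct slopes $\lambda_1>\dots>\lambda_k$, with multiplicities $n_1,\dots,n_k$, and let $P=MN$ be the standard parabolic subgroup of this type. The regular conjugacy classes in the support of $\chi_\nu$ correspond bijectively to those of $M$ in the support of $\bigotimes\chi_{\lambda_j}$. The latter elements contract $N$. By Casselman's theorem \cite{Ca}, the normalized characters of $\pi$ and $r_P\pi$ agree on them. Weyl's integration formula then gives (cf.\ \cite[\S2]{Cl})
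\begin{equation}\label{cass}
\Tr(\chi_\nu f_g,\pi)=\Tr(\chi_{\lambda_1}f_g\otimes\dots\otimes\chi_{\lambda_k}f_g,\ r_P\pi).
\end{equation}

We show by induction on $n$ that this equals $\langle\pi,S_{\lambda_1,n_1}\cdots S_{\lambda_k,n_k}\rangle$. For $k\ge2$ this follows from \eqref{cass}, the induction hypothesis and transitivity of Jacquet functors. The part of $f_g$ of height $d$ is its restriction to the elements with determinant of valuation $\beta d$. By Lemma~\ref{sph}, the sum of the $\Tr(\chi_\nu f_g,\pi)$ with $\sum\nu_i=d$ is therefore the pairing of $\pi$ with \eqref{rec}. Subtracting the terms with $k\ge2$ gives the case $k=1$.

Formula \eqref{detformula} follows from \eqref{tadic}, since $S(y)$ is group-like.
\end{proof}

\begin{corollary}\label{rank}
Let $m_j$ be the denominator of $\lambda_j$ and put $h_i=\#I_i$. If $\Tr(\chi_\nu f_g,\pi)\neq0$, then $\sum_i\min(h_i,t_i)\le\sum_jn_j/m_j$.
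\end{corollary}
\begin{proof}
The set $I_i\setminus(I_i+t_i)$ has $\min(h_i,t_i)$ elements. So each term of the $i$-th determinant involves at least this many paths of positive length. In the polygon of a path, the multiplicity of a slope is divisible by its denominator. Hence each such path contributes at least $1$ to $\sum n_j/m_j$.
\end{proof}

\subsection{Nests and compact traces}\label{sec:nests}
In this subsection $g=\prod_{j=1}^r(1+z_jX)$ and $\sigma=(s_1,\dots,s_r)$ with $0\le s_j\le n$. Put $\lambda=\sum s_j/n$ and let $m$ be its denominator. The compact trace of $f_{n\beta\sigma}$ is $\Tr(\chi_\lambda f_{n\beta\sigma},\pi)$. Define $\mu_i=\#\{j:s_j\ge i\}$ for $1\le i\le n$.

We \emph{refine} a step with letter $x$ into $r$ small steps. The $j$-th small step is either flat, with weight $1$, or rises by one, with weight $z_jq^{-\beta x}$. A refined Dyck path from $a$ to $b$ is drawn from $(\re a,\lambda\re a)$ to $(\re b,\lambda\re b)$. It must lie weakly below the straight line of slope $\lambda$ through these points at the end of each full step. The total weight of these paths is $D_\lambda(a,b)$.

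A \emph{nest} for the block $(I,t)$ is a family of refined Dyck paths, joining the points of $I$ bijectively to those of $I+t$, in which no two paths share a vertex. Paths of length zero are allowed. Let $N(I,t)$ be the total weight of the nests.

Suppose that $m$ divides $h=\#I$ or $t$. Then $I$ and $I+t$ contain equally many elements of each class modulo $m$. Consider the bijection $I\to I+t$ which is the identity on $I\cap(I+t)$ and which, on the remaining points, preserves each class and reverses its order. Let $\varepsilon(I,t)$ be its sign. If $m$ divides neither $h$ nor $t$, put $\varepsilon(I,t)=0$. Finally put
\[
c(h,t)=\begin{cases}h(h-1)/2&\text{if }h\le t,\\ t(t+1)/2&\text{if }h>t.\end{cases}
\]

\begin{theorem}\label{nests}
Let $\pi=\prod_i\Speh(I_i,t_i)$ be a representation of $G_n$, and put $h_i=\#I_i$. Then
\[
\Tr(\chi_\lambda f_{n\beta\sigma},\pi)=q^{\beta\sum s_j(n-s_j)/2}\,[z^\sigma]\prod_i\varepsilon(I_i,t_i)N(I_i,t_i),
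\]
and all terms on the right have the same complex argument. The trace is non-zero if and only if the following two conditions hold:
\begin{enumerate}
\item[(i)] for every $i$, the number $m$ divides $h_i$ or $t_i$;
\item[(ii)] either $m>1$, or $\sum_ic(h_i,t_i)\le\sum_{l=1}^n\max(\mu_l-\lambda,0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{det} we have to compute $\det(D_\lambda(a,b))_{a\in I,\,b\in I+t}$ for each block. By the Lindstr\"om--Gessel--Viennot lemma \cite[Thm.~2.7.1]{St}, it is the sum of the weights of the nests, each multiplied by the sign of its bijection.

A path joins two points that are congruent modulo $m$, and paths in different classes never meet. For a primitive $m$-th root of unity $\zeta\ne1$ we have
\[
\sum_{l=0}^{h-1}(\zeta^l-\zeta^{l+t})=\frac{(1-\zeta^h)(1-\zeta^t)}{1-\zeta}.
\]
So a nest can exist only if $m$ divides $h$ or $t$.

In a nest, each point of $I\cap(I+t)$ carries a path of length zero, since otherwise two paths would meet there. All remaining starting points lie to the left of all remaining end points. Take two of the remaining paths in the same class, starting at $a<a'$. At column $a'$ the first lies strictly below the second. Their vertical distance is an integer which changes by at most one in a small step. So the first path stays strictly below the second while both are defined, and in particular it cannot return to the straight line first. Hence the bijection of any nest is the one that defines $\varepsilon(I,t)$. This proves the formula. All nests for $(I,t)$ have total rise $\lambda ht$, so their weights are positive multiples of one complex number, times monomials in $z$.

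Assume (i). It remains to decide when $z^\sigma$ occurs. A choice of one nest for each block has $n$ full steps in total. Let $\kappa=(\kappa_1\ge\dots\ge\kappa_n)$ be their rises. If the weight involves $z^\sigma$, the small steps form a $0$--$1$ matrix with row sums $\kappa$ and column sums $\sigma$. Hence $\kappa\le\mu$ in the dominance order.

Conversely, take unrefined Dyck paths, joined as above, which are strictly ordered in each class and whose rises satisfy $\kappa\le\mu$. Then $0\le\kappa_l\le r$. Consider the total weight of the nests refining this family. Up to a constant it is a product, over blocks, columns and classes, of skew Schur polynomials in $z$, by the dual Jacobi--Trudi identity. Letting every step rise first and then stay flat gives a nest, with monomial $z^{\kappa'}$, where $\kappa'$ is the conjugate partition. A Schur positive polynomial containing $z^{\kappa'}$ contains all monomials dominated by $\kappa'$. Since $\mu'\le\kappa'$ and $\sigma$ is a rearrangement of $\mu'$, it contains $z^\sigma$.

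If $m>1$, let each path rise first by $\lfloor\lambda\rfloor$ per step and then by $\lceil\lambda\rceil$ per step. Between their ends these paths lie strictly below the straight line, and they are strictly ordered in each class. The resulting $\kappa$ is the smallest integral vector with sum $\lambda n$, so $\kappa\le\mu$.

Let $m=1$, and put $c=\sum c(h_i,t_i)$. In a nest, number the paths of positive length from the inside. The $j$-th path reaches a depth of at least $d_j$ below the straight line, where $d_j=j-1$ if $h\le t$, and $d_j=j$ if $h>t$. Indeed, each path lies strictly below the previous one, and for $h>t$ the first must avoid the points of $I\cap(I+t)$. As $\sum_jd_j=c(h,t)$, we get $\sum\max(\kappa_l-\lambda,0)\ge c$. Together with $\kappa\le\mu$ this implies (ii).

For the converse, let the $j$-th path rise by $\lambda-1$ in its first $d_j$ steps, by $\lambda+1$ in its last $d_j$ steps, and by $\lambda$ in between. Its length is at least $2d_j$, and the paths are strictly ordered. We obtain
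\[
\kappa=\bigl((\lambda+1)^c,\lambda^{n-2c},(\lambda-1)^c\bigr).
\]
The relation $\kappa\le\mu$ means that $\sum_l\max(\kappa_l-k,0)\le\sum_l\max(\mu_l-k,0)$ for all integers $k$. This is automatic for $k\ne\lambda$, and for $k=\lambda$ it is condition (ii).
\end{proof}

\section{A twisted formula}

In this section $L$ is an unramified quadratic extension of a field $L^+$ containing $\varpi$. Put $\theta(\delta)=J\,{}^t\bar\delta^{-1}J$, where $J$ is the antidiagonal permutation matrix. A \emph{$\theta$-representation} is a representation $\pi$ of $G_n$ with an involution $A$ such that $A\pi(\delta)=\pi(\theta\delta)A$. We always assume that $\varpi$ acts trivially on its constituents. We put $\Tr^\theta(f,\pi)=\Tr(\pi(f)A)$.

For a word $\bx=(x_1,\dots,x_k)$ with $k=\lfloor n/2\rfloor$, put $\tilde\bx=(x_1,\dots,x_k,-x_k,\dots,-x_1)$, with a letter $0$ inserted in the middle if $n$ is odd. Let $m^\theta_\pi(\bx)$ be the trace of $A$ on the generalized $\tilde\bx$-eigenspace of $r_{P_0}\pi$, and put $\langle\pi,u\rangle^\theta=\sum m_\pi^\theta(\bx)u(\bx)$. Both $\Tr^\theta$ and $m^\theta$ are additive, and constituents that are not $\theta$-stable contribute nothing.

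\subsection{Induced representations}
Let $u^\dagger$ be obtained from $u$ by reversing the words and negating their letters. Then $u^\dagger[a,b]=u[-b,-a]$. For a representation $\rho$ and a $\theta$-representation $\tau$, put $\rho\rtimes\tau=\rho\times\tau\times(\rho\circ\theta)$. We give it the involution induced by $v\otimes v_0\otimes v'\mapsto v'\otimes Av_0\otimes v$.

\begin{lemma}\label{ind}
For group-like $u$ we have $\langle\rho\rtimes\tau,u\rangle^\theta=\langle\rho,uu^\dagger\rangle\langle\tau,u\rangle^\theta$.
\end{lemma}
\begin{proof}
Filter the Jacquet module by the dimension of the Bruhat cells. The involution preserves this filtration and permutes the cells, which are indexed by shuffles. Only the symmetric shuffles contribute to the trace. On such a cell $A$ acts through the involution of the inducing representation, because $\theta$ preserves Haar measures. So a word $\bx'\bx''$ of $\rho$ and a word $\bx$ of $\tau$ contribute $m_\rho(\bx'\bx'')m^\theta_\tau(\bx)$ to each shuffle of $\bx'$, $\bx''^\dagger$ and $\bx$. The sum of $u$ over these shuffles is $u(\bx')u^\dagger(\bx'')u(\bx)$.
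\end{proof}

\subsection{Pfaffians}
To the matrix of $u$ we attach the finite sums
\begin{gather*}
Q^+(a,a')=\sum_cu[a,c]\,u[a',-c],\qquad Q^-(a,a')=\sum_c\sgn(c)\,u[a,c]\,u[a',-c],\\
Q(a,a')=Q^+(a,a')+Q^-(a,a'),\qquad Q(a)=u[a,-\tfrac12].
\end{gather*}
Here $Q^+(a,a')=(uu^\dagger)[a,-a']$ is symmetric, and $Q^-$ is antisymmetric.

The representation $\Speh(I,t)$ is $\theta$-stable if and only if $I+t=-I$. In that case it is unitary, and $I$ lies on one of the four lines $\Z$, $\eta+\Z$, $\eta+\frac12+\Z$, $\frac12+\Z$. Points on different lines among these have $Q^\pm=0$. We also allow the \emph{empty blocks} $(\{0\},0)$ and $(\{\eta\},0)$, for which $\Speh=1$. A list $(I_1,t_1),\dots,(I_k,t_k)$ of $\theta$-stable blocks is \emph{admissible} if:
\begin{itemize}
\item each of the first three lines contains an even number of points of the $I_j$, counted with multiplicity;
\item the blocks are grouped by lines, in the above order, and on each line $\min\re I_j$ is non-decreasing in $j$.
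\end{itemize}
The parity condition on $\eta+\frac12+\Z$ says exactly that $\varpi$ acts trivially on the product of the $\Speh(I_j,t_j)$. The conditions on $\Z$ and $\eta+\Z$ can always be met by adding empty blocks.

For an admissible list, write down the points of $I_1,\dots,I_k$ one after the other, each $I_j$ in increasing order. Form the skew matrix whose entry for a point $a$ preceding a point $a'$ is
\[
Q^-(a,a')\ \text{ if they belong to the same block},\qquad Q(a,a')\ \text{ otherwise}.
\]
If the number of points is odd, border it by a last column with entries $Q(a)$. Let $\Omega(u)$ be its Pfaffian. When all blocks are singletons $\{a_j\}$ we write $\Pf(a_1,\dots,a_k)$. Note that $\Omega$ is alternating in the points of each block.

\begin{proposition}\label{pf}
Let $\pi=\prod_j\Speh(I_j,t_j)$ for an admissible list. For one of the two involutions of $\pi$ we have $\langle\pi,u\rangle^\theta=\Omega(u)$ for all group-like $u$.
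\end{proposition}
\begin{proof}
On group-like elements, both sides are given by linear forms on the words of length $\lfloor n/2\rfloor$. For such a form $\Phi$, put
\[
\partial_a\Phi(u)=\frac d{dc}\Phi\bigl(\exp(cE_{a+1/2})u\bigr)\Big|_{c=0}.
\]
If $n\ge2$, then $\Phi$ is determined by these derivatives. On Pfaffians, $\partial_a$ acts as the derivation which replaces a point $a$ by $a+1$.

On the other side we have $\partial_a\langle\pi,u\rangle^\theta=\langle\pi_a,u\rangle^\theta$. Here the $\theta$-representation $\pi_a$ of $G_{n-2}$ is the generalized eigenspace for $(a+\frac12,-a-\frac12)$ in the Jacquet module for $G_1\times G_{n-2}\times G_1$. By the geometric lemma, its class in $\cR$ is obtained from $\pi$ by applying two commuting derivations. One replaces a left end $a$ of a segment by $a+1$, and the other replaces a right end $-a$ by $-a-1$.

\medskip\noindent\emph{Step 1: all blocks are singletons.}
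Then $\pi=\prod Z(a_j,-a_j)$ is irreducible and unramified. Let $A$ fix the spherical vector. We prove that $\langle\pi,u\rangle^\theta=\Pf(a_1,\dots,a_k)$ by induction on $n$, and for given $n$ on $k$.

If $a_j=a_{j+1}$, the Pfaffian is $Q(a_j,a_j)=\langle Z(a_j,-a_j),uu^\dagger\rangle$ times the Pfaffian of the remaining points. Then Lemma~\ref{ind} and induction apply. So assume that the $a_j$ are distinct. If $n\le1$, both sides equal $1$. Otherwise we compare derivatives. Both vanish unless $a=a_j$ for some $j$.

Suppose $\re a_j\ge-\frac12$. Then $\pi_a=0$. The point $a_j$ is the last one on its line, and $\re(a_j+1)>0$. Therefore $Q(a',a_j+1)=0$ for all $a'$, and $Q(a_j+1)=0$. So the derivative of the Pfaffian vanishes too.

Suppose $\re a_j\le-1$. Replacing $a_j$ by $a_j+1$ gives an admissible list, and $\pi_a$ is the corresponding irreducible product. By the Iwasawa decomposition, the image of the spherical vector of $\pi$ generates the Jacquet module. Its image in $\pi_a$ is thus a non-zero spherical vector fixed by $A$. The derivatives agree by induction.

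\medskip\noindent\emph{Step 2: separated blocks.}
Replace each $(I_j,t_j)$ by $(I_j-T_j,t_j+2T_j)$, with integers $T_1\gg T_2\gg\dots\gg T_k\gg0$. We prove the proposition for this list, keeping the notation $I_j$ and $\pi$.

For $w\in\prod_j\mathrm{Sym}(I_j)$, let $\m_w$ consist of the segments $(a,-w(a))$. Then $\pi=Z(\m_{w_0})$, where $w_0$ reverses each $I_j$. Segments from different blocks are nested or lie on different lines. Segments from the same block overlap. So the set of the $\m_w$ is stable under Zelevinsky's operations. Moreover $Z(\m_w)$ is $\theta$-stable if and only if $w^2=1$.

For an involution $w$, the product of the characters in $\m_w$ is the class of $\rho\rtimes\tau$. Here $\rho$ is the product of the $Z(a,-a')$ over the transpositions $(a\,a')$ of $w$, and $\tau$ is the product of the $Z(a,-a)$ over its fixed points. By Lemma~\ref{ind} and Step~1,
\[
\Phi_w:=\langle\rho\rtimes\tau,u\rangle^\theta=\prod_{(a\,a')}Q^+(a,a')\cdot\Pf(\text{fixed points of }w).
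\]
By unitriangularity, $\Phi:=\langle\pi,u\rangle^\theta$ is a linear combination $\sum c_w\Phi_w$ over the involutions, with $c_{w_0}=\pm1$.

We claim that the $Q(a,a')$, for $a,a'$ points on a common line, and the $Q(a)$, for points $a\in\frac12+\Z$, are algebraically independent functions of $u$. On a finite range of indices, products of exponentials give every unitriangular matrix on each line. Fix $N_0$ larger than the number of points plus one; we may assume $T_k\gg N_0$. Give the rows indexed by our points arbitrary entries in the columns $c$ with $|\re c|\le N_0$, and no other off-diagonal entries. Then the sums $Q(a,a')=\sum_c(1+\sgn c)u[a,c]u[a',-c]$ and the entries $Q(a)$ take arbitrary values. This proves the claim.

If $a$ and $a+1$ lie in $I_j$, then $\pi_a=0$, because the determinant \eqref{tadic} acquires two equal rows. Hence $\Phi$ vanishes when $a$ is replaced by $a+1$. Each point occurs exactly once in each monomial of $\Phi$. So, by the claim, $\Phi$ is alternating in the points of each block.

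Now grade polynomials by their degree in the variables $Q^+$. The lowest term of $\Phi_w$ is $\prod Q^+(a,a')$ times a Pfaffian in the $Q^-$ and the $Q(a)$ on the fixed points. That Pfaffian is non-zero by the parity conditions. In particular the $\Phi_w$ are linearly independent.

An alternating combination of the $\Phi_w$ in which $\Phi_1$ does not occur is zero. Otherwise choose $w$ occurring in it with as few transpositions as possible. The coefficient of the monomial $\prod Q^+(a,a')$ belonging to $w$ is then non-zero. It is unchanged by a transposition of $w$, which contradicts the alternating property.

Writing $Q^-=Q-Q^+$ inside the blocks and expanding the Pfaffian gives $\Omega=\sum_w\pm\Phi_w$, and $\Omega$ is alternating. Hence $\Phi$ is a multiple of $\Omega$. The coefficients of $\Phi_{w_0}$ show that $\Phi=\pm\Omega$.

\medskip\noindent\emph{Step 3: moving the blocks back.}
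We undo the shifts one unit at a time, first for block $k$, then for block $k-1$, and so on. Suppose that the block being moved has the points $a,a+1,\dots,a+h-1$. Apply $\partial_{a+h-1},\dots,\partial_{a+1},\partial_a$ to $\Omega$, in this order.

On this line, the earlier blocks lie entirely to the left of $a$ and are not affected. By admissibility the later blocks lie strictly to the right of $a$, and derivatives move points to the right. So $\partial_a$ must act on the point $a$ of our block. The result is zero unless the point $a+1$ of that block has already been moved, by $\partial_{a+1}$. Repeating the argument, all $h$ derivatives act on our block. The result is the Pfaffian for the list in which $(I,t)$ is replaced by $(I+1,t-2)$.

The same argument applies to the product of the determinants \eqref{tadic}, for the left ends and for the right ends. It shows that the corresponding iterated eigenspace of $\pi$ has the class of the product for the new list. This product is irreducible, so the eigenspace is that representation with one of its two involutions. Thus the identity passes to the new list, and finally to the original one.
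\end{proof}

\subsection{Twisted truncated traces}
Put $\chi_\nu^\theta(\delta)=\chi_\nu(\delta\,\theta(\delta))$. The polygons which occur here are symmetric about $0$, so they are determined by their positive part $\nu^+$. Put $\tilde g(X)=g(X)g(X^{-1})$. Let $W^+$ be the matrix $W$ formed with $\tilde g$, in which we set $y_\lambda=1$ for $\lambda\le0$. Define
\begin{equation}\label{U}
U(a,b)=W^+(a,b)-\frac{1+\sgn(b-\frac12)}2\ \tilde g_{b-1/2}\ W^+(a,b-1).
\end{equation}
In the next theorem $Q^+$ and $\Omega$ are formed with $U(a,b)$ in place of $u[a,b]$.

Let $\pi$ be an irreducible unitary semistable $\theta$-representation. Its multiset of blocks is stable under $\theta$. Therefore
\[
\pi\cong\Bigl(\prod_i\Speh(I'_i,t'_i)\Bigr)\rtimes\prod_j\Speh(I_j,t_j),
\]
where the $(I_j,t_j)$ form an admissible list. We normalize the involution of $\pi$ by Proposition~\ref{pf}.

\begin{theorem}\label{twisted}
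With these notations,
\begin{equation}\label{pfformula}
\sum_\nu\Tr^\theta(\chi^\theta_\nu f_g,\pi)\,y^{\nu^+}=g(1)^{n-2\lfloor n/2\rfloor}\cdot\Omega\cdot\prod_i\det\bigl(Q^+(a,-b)\bigr)_{a\in I_i',\ b\in I_i'+t_i'} .
\end{equation}
The left side vanishes on irreducible $\theta$-representations that are not semistable.
\end{theorem}
\begin{proof}
Let $\tilde S$ and $\tilde S_\lambda$ be the elements of Lemma~\ref{factor} for $\tilde g$. Put $g_0'=g(1)^{n-2\lfloor n/2\rfloor}$ and
\[
S^\theta=\prod_{x\in\X}\exp\Bigl(\frac{1-\sgn x}2\,\tilde g_xE_x\Bigr).
\]
We first show that every irreducible $\theta$-representation $\tau$ of $G_n$ satisfies
\begin{equation}\label{twsph}
\Tr^\theta(f_g,\tau)=g_0'\,\langle\tau,S^\theta\rangle^\theta .
\end{equation}
If $\bx$ occurs in $S^\theta$, then $\tilde\bx$ has non-decreasing real parts. By Lemma~\ref{sph} both sides vanish unless $\tau$ is unramified. So let $\tau$ be unramified, with $A$ fixing the spherical vector. Its Satake parameter is stable under negation. It contains $\eta$ an even number of times, because $\varpi$ acts trivially. It is therefore of the form $\tilde\bx$, and the left side is $g'_0\prod\tilde g_{x_i}$.

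Let $\bx$ occur in $S^\theta$ and give this parameter, and let $d_x$ be the multiplicities of its letters. By Lemma~\ref{sph}, $m^\theta_\tau(\bx)$ can be computed on the principal series of $\tilde\bx$. By Lemma~\ref{ind} it is the number of signed permutations fixing $\bx$. This number is a product of the following factors:
\begin{itemize}
\item $d_x!$ for each $x$ with $\re x<0$;
\item $2^{d_x}d_x!$ for $x=0$ and for $x=\eta$;
\item $(d_x+d_{-x})!$ for each other pair $\{x,-x\}$ with $\re x=0$.
\end{itemize}
The first two kinds cancel the denominators of $S^\theta(\bx)$. For the third kind only $d=d_x+d_{-x}$ is determined by $\tau$, and $\sum_j2^{-d}\binom dj=1$. This proves \eqref{twsph}.

Define group-like elements $C$ and $u$ by
\[
S^\theta=\Bigl(\prod_{\lambda>0}\tilde S_\lambda\Bigr)C,\qquad u=\Bigl(\prod_{\lambda>0}\tilde S_\lambda(y)\Bigr)C .
\]
We show by induction on $n$ that, for all $\tau$,
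\begin{equation}\label{twgen}
\sum_\nu\Tr^\theta(\chi_\nu^\theta f_g,\tau)\,y^{\nu^+}=g_0'\,\langle\tau,u\rangle^\theta .
\end{equation}
Let $\nu^+$ have slopes $\lambda_1>\dots>\lambda_k$, with multiplicities $n_j$ and $k\ge1$. Let $P$ be the $\theta$-stable standard parabolic subgroup of type $(n_1,\dots,n_k,n_0,n_k,\dots,n_1)$. Casselman's theorem holds for twisted characters \cite[Prop.~7.4]{Ro}. So, as in \eqref{cass}, the twisted trace may be computed on $r_P\tau$ with the constant term of $f_g$ (cf.\ \cite[\S2]{Cl}).

A $\theta$-stable constituent of $r_P\tau$ has the form $\rho_1\otimes\dots\otimes\rho_k\otimes\tau_0\otimes(\rho_k\circ\theta)\otimes\dots\otimes(\rho_1\circ\theta)$. Since $f_g*(f_g\circ\theta)=f_{\tilde g}$, it contributes
\[
\prod_j\Tr(\chi_{\lambda_j}f_{\tilde g},\rho_j)\cdot\Tr^\theta(\chi_0^\theta f_g,\tau_0)=g_0'\prod_j\langle\rho_j,\tilde S_{\lambda_j}\rangle\cdot\langle\tau_0,C\rangle^\theta,
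\]
by Theorem~\ref{det} and induction. Summing over the constituents proves \eqref{twgen} for all coefficients except the constant one. At $y=1$ the identity is \eqref{twsph}, so the constant coefficients agree as well.

It remains to compute the matrix of $u$. It is the product of $W^+$ with the matrix of $\tilde S^{-1}S^\theta$. A line contains at most one letter with real part $0$, and letters on different lines give commuting matrices. So $(S^\theta)^{-1}\tilde S$ has the same matrix as $\prod_x\exp(\frac{1+\sgn x}2\tilde g_xE_x)$. The inverse of this matrix is the matrix of $1-\sum_x\frac{1+\sgn x}2\tilde g_xE_x$. Hence $u[a,b]=U(a,b)$. Now \eqref{pfformula} follows from \eqref{twgen}, Lemma~\ref{ind}, Equation~\eqref{tadic} and Proposition~\ref{pf}.
\end{proof}

\section{Back to Shimura varieties}

\subsection{Notations and assumptions}
We use the following data from \cite{Ko2,Ko3}.
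\begin{enumerate}
\item $D$ is a division algebra of dimension $n^2$ over a CM field $F$, with an involution of the second kind. The maximal totally real subfield of $F$ is $F^+$, and $G/\Q$ is the group of unitary similitudes of $D$.
\item $\Sh_K$ is the associated Kottwitz variety, of dimension $d$ and with reflex field $E$. The local system $\mathcal L$ is attached to an irreducible algebraic representation $\xi$ of $G$. We identify $\overline\Q_\ell$ with $\C$.
\item $p\neq\ell$ is a prime of good reduction in the sense of \cite[\S5]{Ko3}, and $K=K^pK_p$ with $K_p$ hyperspecial and $K^p$ small. We fix a prime $\mathfrak p$ of $E$ above $p$.
\item $\alpha$ is a positive multiple of $[E_{\mathfrak p}:\Q_p]$, and $\mathrm{Fr}^\alpha$ is the geometric Frobenius of $\F_{p^\alpha}$.
\item Kottwitz's function $\phi_\alpha$ on $G(\Q_{p^\alpha})$ is the characteristic function of the hyperspecial double coset of $\mu(p)$. Its base change to $G(\Q_p)$ is $f_\alpha$.
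\item For $b\in B(G_{\Q_p},\mu)$, we write $\nu_b$ for the Newton point and $\Sh^b$ for the Newton stratum.
\item $f^p$ is a $K^p$-bi-invariant Hecke operator. The function $f_\infty$ is the one attached to $\xi$ in \cite{Ko2}, multiplied by $|\ker^1(\Q,G)|$.
\end{enumerate}
We want to compute
\[
T_b(f^p,\alpha)=\sum_i(-1)^i\Tr\bigl(f^p\times\mathrm{Fr}^\alpha,\ H^i_c(\Sh^b_{\overline\F_p},\mathcal L)\bigr).
\]
We distinguish two cases.

\smallskip\noindent\emph{The split case.} Every place of $F^+$ above $p$ splits in $F$. We put $k=\Q_p$. The symbol $\q$ runs over the places of $F^+$ above $p$, and $L_\q=F^+_\q$.

\smallskip\noindent\emph{The inert case.} We have $F=\cK F^+$ with $\cK$ imaginary quadratic, $p$ is inert in $\cK$, and $\alpha$ is even. We put $k=\cK_p$. The symbol $\q$ runs over the places of $F$ above $p$, and $L_\q=F_\q$.

\begin{remark}
If $F=\cK F^+$, as is assumed in \cite{K2}, every prime of good reduction falls under one of these cases. The parity of $\alpha$ is rarely a restriction. If a place of $F^+$ above $p$ is inert in $F$, then $[E_{\mathfrak p}:\Q_p]$ is even unless the signature is $(n/2,n/2)$ at all real places belonging to that place.
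\end{remark}

In both cases $G_k\cong\mathbb G_m\times\prod_\q\Res_{L_\q/k}\GL_n$. We choose the isomorphism so that $\mu$ has the component $1$ on $\mathbb G_m$ and a component $(1^{s_v},0^{n-s_v})$ at each $k$-embedding $v$ of $L_\q$. Put
\[
\alpha'=\alpha/[k:\Q_p],\qquad e_\q=\gcd(\alpha',[L_\q:k]),\qquad\beta_\q=\alpha'/e_\q .
\]
The $\alpha$-th power of Frobenius has $e_\q$ orbits on the embeddings of $L_\q$, and $s_v$ is constant on each orbit. Take one variable $z_o$ for each orbit $o$. Put $g_\q=\prod_o(1+z_oX)$, the product being over the orbits belonging to $\q$. We write $[z^\sigma]$ for the coefficient of $\prod_oz_o^{s_o}$, where $o$ now runs over the orbits for all $\q$.

Let $\nu_{b,\q}$ be the component of $\nu_b$ at any embedding of $L_\q$. Define the polygon $\nu(\q)$ to be $e_\q\nu_{b,\q}$ in the split case, and $e_\q(2\nu_{b,\q}-1)$ in the inert case.

Let $\wp$ be a place of $F^+$ above $p$, and choose $\q$ above it. For a representation of $\GL_n(L_\q)$ we define a polynomial $\Pol_{b,\wp}$ in the $z_o$, using $L=L_\q$ and $\beta=\beta_\q$:
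\begin{itemize}
\item in the split case, it is the coefficient of $y^{\nu(\q)}$ in \eqref{detformula} for $g=g_\q$;
\item in the inert case, if $\wp=\q\bar\q$ splits in $F$, it is the same coefficient for $g=g_\q(X)g_{\bar\q}(X^{-1})$;
\item in the inert case, if $\wp$ is inert in $F$, it is the coefficient of $y^{\nu(\q)^+}$ in \eqref{pfformula} for $g=g_\q$.
\end{itemize}

In the inert case put $G'=\Res_{\cK/\Q}G_\cK$, so that $G'(\Q)=\cK^\times\times D^\times$, and let $\theta$ be the Galois involution. We assume that there is a function $\phi^p$ on $G'(\A_f^p)$ associated to $f^p$ in the sense of \cite[\S3]{La2}. For example, this holds for the unit element of a small enough $K^p$, multiplied by arbitrary Hecke operators at primes that split in $\cK$ (see \cite[Prop.~3.3.2]{La2} and \cite{L1}).

We use the following base change identity. There is a multiple $\phi_\infty$ of the twisted Lefschetz function of $\xi\otimes\xi^\theta$ such that, for associated functions $f^\infty$ and $\phi^\infty$,
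\begin{equation}\label{bc}
\Tr(f^\infty f_\infty,\cA(G))=\Tr^\theta(\phi^\infty\phi_\infty,\cA(G')).
\end{equation}
Here $\cA$ denotes automorphic forms. This is the comparison of Clozel and Labesse \cite[Thm.~A.3.1]{CL}, which rests on \cite[Thm.~4.3.4]{La2}. They state it for the unitary group. To pass to similitudes, split both geometric sides according to the similitude factor. A factor that occurs is a norm everywhere locally, so it equals $z\bar z$ with $z\in\cK^\times$. Its terms form the two sides of their identity for the function $x\mapsto f(zx)$ on the unitary group. Compare \cite[Prop.~4.2.2]{L1}.

\subsection{The main argument}
We write $\psi_\pi$ for the component of a representation $\pi_p$ of $G(k)$ on the factor $k^\times$.

\begin{theorem}\label{main}
Let $b\in B(G_{\Q_p},\mu)$ be arbitrary. In the split case we have, for all $\alpha$,
\[
T_b(f^p,\alpha)=p^{\alpha d/2}\sum_{\pi}\Tr(f^pf_\infty,\pi^p)\ \psi_\pi(p)^{\alpha}\ [z^\sigma]\prod_{\wp\mid p}\Pol_{b,\wp}(\pi_\q),
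\]
where $\pi$ runs over the irreducible constituents of $\cA(G)$, with multiplicities, that are semistable at $p$. In the inert case we have, for all even $\alpha$,
\[
T_b(f^p,\alpha)=p^{\alpha d/2}\sum_{\Pi}\Tr^\theta(\phi^p\phi_\infty,\Pi^p)\ \psi_\Pi(p)^{\alpha/2}\ [z^\sigma]\prod_{\wp\mid p}\Pol_{b,\wp}(\Pi_\q),
\]
where $\Pi$ runs over the $\theta$-stable $\xi\otimes\xi^\theta$-cohomological constituents of $\cA(G')$ that are semistable at $p$.
\end{theorem}

In the second formula the involution of $\Pi_p$ is the one of Theorem~\ref{twisted} at the inert places, and the exchange of the two factors at the split places. This fixes the involution of $\Pi^p$, independently of $b$ and $\alpha$.

\begin{proof}
Let $\chi_b$ be the characteristic function of the elements of $G(\Q_p)$ whose eigenvalues have valuations $\alpha\nu_b$. It is locally constant and invariant under stable conjugacy. For large $\alpha$ we have
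\begin{equation}\label{trunc}
T_b(f^p,\alpha)=\Tr(f^p\cdot\chi_bf_\alpha\cdot f_\infty,\cA(G)).
\end{equation}
For the basic stratum this is \cite[Prop.~3.4]{K1}; see \cite{Ke} for a more general geometric statement. We recall the argument.

By Fujiwara's theorem \cite{Fu}, for large $\alpha$ the left side is a sum over the fixed points lying in $\Sh^b$. Kottwitz \cite{Ko3} groups the fixed points on $\Sh_K$ by triples $(\gamma_0;\gamma,\delta)$, where $\delta$ describes the isocrystal. The Kottwitz invariant of $\delta$ is fixed by $\mu$. Moreover $\alpha\nu_\delta$ is given by the valuations of the eigenvalues of the norm of $\delta$, and this norm is stably conjugate to $\gamma_0$. So restricting to $\Sh^b$ multiplies each term by $\chi_b(\gamma_0)$, which amounts to replacing $f_\alpha$ by $\chi_bf_\alpha$. The stabilization in \cite{Ko2} treats one stable class $\gamma_0$ at a time, and it gives \eqref{trunc}.

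Let $\phi$ be the base change of $\phi_\alpha$ to $G(k)$. By \cite[Thm.~2.1.3]{Ko1}, its trace on an unramified representation is $p^{\alpha d/2}$ times the trace of the $\alpha'$-th power of the Langlands parameter on the representation of highest weight $\mu$. The part of that representation belonging to $\q$ is $\bigotimes_v\Lambda^{s_v}$. The operator permutes the factors in each orbit $o$ cyclically, and going once round the orbit gives the $\beta_\q$-th power of the Satake matrix. Hence
\begin{equation}\label{phi}
\phi=p^{\alpha d/2}\,[z^\sigma]\Bigl(\mathbf 1_{p^{\alpha'}\mathcal O_k^\times}\otimes\bigotimes_\q f_{g_\q}\Bigr).
\end{equation}

In the split case $\phi=f_\alpha$, and $\chi_b=\prod\chi_{\nu(\q)}$ on its support. The local components of an automorphic representation are unitary up to a twist. So the semistable ones are products of representations $\Speh(I,t)$, and Theorem~\ref{det} evaluates \eqref{trunc}.

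In the inert case $\phi$ and $f_\alpha$ are associated, by the fundamental lemma \cite{Cl,La1}. They remain associated when $f_\alpha$ is multiplied by $\chi_b$ and $\phi$ by the composite of $\chi_b$ with the norm. Apply \eqref{bc}. The space $\cA(G')$ is multiplicity free \cite{BR}, so the twisted trace is a sum over the $\theta$-stable $\Pi$.

We check that Theorem~\ref{twisted} applies to these $\Pi$. The restriction to $\A_{F^+}^\times$ of the central character of the $D^\times$-component is trivial on norms from $F$. It is trivial at infinity, because $\Pi$ is cohomological and $\xi\otimes\xi^\theta$ has trivial central character on $(F^+\otimes\mathbb R)^\times$. So it is not the quadratic character of $F/F^+$, and is therefore trivial. Thus each $\Pi_\q$ is unitary, and $p$ acts trivially on it when $\q=\bar\q$.

On $G(k)$ the involution is $(\zeta,\delta)\mapsto(\bar\zeta,\bar\zeta\,\theta(\delta))$, so the norm of $(\zeta,\delta)$ is $(\zeta\bar\zeta,\bar\zeta\,\delta\theta(\delta))$. On the support of \eqref{phi} the element $\zeta$ has valuation $\alpha/2$. The truncation therefore asks that $\delta\theta(\delta)$ have valuations $\alpha\nu_{b,\q}-\alpha/2=\beta_\q\nu(\q)$ at $\q$.

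At an inert place, Theorem~\ref{twisted} now gives $\Pol_{b,\wp}$. At a place $\wp=\q\bar\q$, the twisted trace is the ordinary truncated trace of $f_{g_\q}*(f_{g_{\bar\q}}\circ\theta)$ on $\Pi_\q$. This function is $f_g$ with $g=g_\q(X)g_{\bar\q}(X^{-1})$, and Theorem~\ref{det} gives $\Pol_{b,\wp}$.

Both formulas are thus proved for large $\alpha$. Fix the class of $\alpha$ modulo $2\cdot[F:\Q]!$. Then the $e_\q$, the orbits and the polygons $\nu(\q)$ are constant, and $\beta_\q$ is linear in $\alpha$. Only finitely many representations contribute. So on this class both sides are finite linear combinations of geometric sequences with non-zero ratios. Since they agree for large $\alpha$, they agree on the whole class.
\end{proof}

\subsection{Application: Zeta functions and the contributing representations}
Take $\xi$ trivial and let $f^p$ be the unit element. Then Theorem~\ref{main} counts $\Sh^b(\F_{p^\alpha})$. It thus gives the zeta function of every Newton stratum, over $\F_{\mathfrak p}$ in the split case and over $\F_{\mathfrak p}\F_{p^2}$ in the inert case. In the split case, Corollary~\ref{rank} restricts the representations that contribute to any given stratum. For the basic stratum the answer is exact.

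\begin{corollary}
In the split case, let $b$ be basic and let $\pi$ be semistable at $p$. The local factor $[z^\sigma]\prod\Pol_{b,\wp}(\pi_\q)$ is a sum over nests, without cancellation. It is non-zero if and only if, for every $\q$, the blocks of $\pi_\q$ satisfy conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{nests} for the signatures $(s_o)$ of the orbits belonging to $\q$.
\end{corollary}
\begin{proof}
Different places involve different variables $z_o$, so Theorem~\ref{nests} applies to each place separately.
\end{proof}

\section{Examples}

\subsection{A Speh representation on all strata}
Take $n=4$, $\beta=1$, $\sigma=(2)$ and $\pi=\Speh(2,2)$. Then $I=\{-\frac32,-\frac12\}$ and $t=2$. The determinant in \eqref{detformula} is
\[
W(-\tfrac32,\tfrac12)\,W(-\tfrac12,\tfrac32)-W(-\tfrac32,\tfrac32)\,W(-\tfrac12,\tfrac12).
\]
Listing the paths of total rise two, we find
\[
\sum_\nu\Tr(\chi_\nu f_{4,1,\sigma},\pi)\,y^\nu=q\,\bigl(y_1^2y_0^2-y_1y_{1/3}^3-y_{2/3}^3y_0+y_{1/2}^4\bigr).
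\]
So $\pi$ contributes to four of the five strata, and not to the one with slopes $(1,\frac12,\frac12,0)$. The sum vanishes at $y=1$, as it must, because $\pi$ is ramified.

\subsection{The new inequality}
Take $n=4$ and $\sigma=(1,3)$. Then $\lambda=1$ and $\mu=(2,1,1,0)$. Condition (i) of Theorem~\ref{nests} is empty, and (ii) reads $\sum c(h_i,t_i)\le1$. The Steinberg representation and $\Speh(2,2)$ each have $c=1$, so they contribute to the basic stratum. A product of two twisted Steinberg representations of $G_2$ has $\sum c=2$, and does not contribute.

\subsection{An inert prime}
Take $F=\cK$, $n=3$ and signature $(1,2)$. Then $q=p^2$, $\beta=\alpha/2$, $d=2$ and $g=1+zX$. A single step with letter $x$ has
\[
W^+=1+z^2+z(y_1q^{-\beta x}+q^{\beta x}).
\]
The coefficient of $y_1$ belongs to the open stratum, and the constant term to the supersingular curve.

For the trivial representation we have $\Omega=U(-\frac32,-\frac12)$, and the local factor is
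\[
p^\alpha\,[z]\,(1+z)\Omega=1+p^\alpha+p^{2\alpha}y_1 .
\]

Next consider the blocks $(\{\eta-1,\eta\},1)$ and $(\{-\frac12\},1)$. They give the product of the quadratic twist of the Steinberg representation of $G_2$ with the trivial character of $G_1$. Here $\Omega=Q^-(\eta-1,\eta)=-U(\eta,\eta+1)$, and the local factor is $(1-y_1)(-p)^{\alpha/2}$. The number $-p$ is the Frobenius eigenvalue over $\F_{p^2}$ on $H^1$ of the Fermat curve of degree $p+1$. This agrees with the description of the supersingular locus as a union of such curves \cite{Vo}.

\end{document}
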